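\documentclass[a4paper,oneside,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\tens}{\otimes}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Continuum limits in the general boundary approach\\
to quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all continuum limits of the boundary amplitudes of two
four-dimensional spin foam models with local couplings: $SU(2)$
cellular gauge theory and the model that interpolates between BF
theory and the Barrett-Crane model. For a dense set of these limits
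the renormalization equation can be solved exactly, state by state.
Neither model admits an exact action of the renormalization groupoid.
\end{abstract}

\section{Introduction}

A spin foam model assigns an amplitude to a region of space-time only
after the region has been discretized. To obtain a quantum theory of
gravity one has to remove the discretization again, without the help
of a background scale. Within the general boundary approach, Oeckl
\cite{Oe:gb} turned this task into an equation. Let $\rho_{D,\lambda}$
be the amplitude map of a region with discretization $D$ and
\emph{local} couplings $\lambda$. If $D'$ refines $D$, the couplings
are to be adjusted so that
\begin{equation}
 \rho_{D,\lambda}(\psi)=\rho_{D',\lambda'}(I_{\Delta,\Delta'}\psi) .
\label{eq:renorm}
\end{equation}
Here $\psi$ is a state on the boundary $\Delta$ of $D$, and
$I_{\Delta,\Delta'}$ includes it among the states on the boundary
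$\Delta'$ of $D'$. Ideally the couplings are transported by an action
of the groupoid of changes of discretization. The proposal also allows
the equality to be approximate. It singles out as a test case the
\emph{interpolating model} of \cite{Oe:disc}, which connects BF theory
with the Barrett-Crane model \cite{BC}. Whether there is any solution
was left open, see also \cite{Oe:rev}.

Several parts of this programme have since been developed. Kirillov
\cite{Kir} proved that cellular moves connect all piecewise linear
cell decompositions. Dittrich \cite{Dit} and Bahr \cite{Bahr} built
renormalization schemes on consistency conditions like
(\ref{eq:renorm}). For non-topological models these have been solved
in two dimensions \cite{Oe:disc,Bahr}, while work in four dimensions
relies on approximations such as symmetry reduction \cite{BaSt,ADS}.
Exact coarse graining is expected to generate non-local couplings
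\cite{Bahr}, and a result of this kind is known for the measure of
linearized Regge calculus \cite{DKS}. Recently Bruno, Colafranceschi,
Mele and Rovelli \cite{BCMR} showed that, under their axioms,
convergence in the boundary Hilbert space forces a topological theory.
They go on to study distributional limits, assuming that these exist.

We settle the existence question for the interpolating model and for
$SU(2)$ cellular gauge theory, and we classify the limits. In the
gauge theory \emph{every} positive amplitude with the appropriate
centre symmetry is a continuum limit. In the interpolating model the
limits are exactly the mixtures of products $\mu\tens\mu$ of two equal
chiral amplitudes. For a dense set of limits, (\ref{eq:renorm}) holds
with equality for each state from some stage on. The groupoid action,
on the other hand, does not exist, and finitely many non-local
couplings cannot restore it.

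Closest in spirit are the completeness theorems for abelian lattice
gauge theories with inhomogeneous couplings \cite{DDBM,Xu}. We take
from them the idea of simulating an interaction on an enlarged complex
whose unwanted faces are switched off. The non-abelian case is raised
as a question in \cite{Xu}. Our construction uses crosscaps to produce
couplings of either sign, subdivision of edges to soften the
simplicity constraints, and one further edge to correlate the chiral
halves.

Section~\ref{sec:boundary} defines the models and states the results.
In Section~\ref{sec:constraints} we find the constraints that all
amplitudes obey. In Section~\ref{sec:construction} we construct
amplitudes subject to these constraints alone.
Section~\ref{sec:renorm} completes the proofs.

\section{General boundary amplitudes}
\label{sec:boundary}

Let $M$ be a compact connected piecewise linear (PL) 4-manifold with
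non-empty boundary $\Sigma$. A \emph{discretization} $D$ is a finite
CW decomposition of $M$ whose closed cells are subpolyhedra, whose
faces (2-cells) are attached along edge paths, and in which $\Sigma$
is a subcomplex $\Delta$. Cells not contained in $\Sigma$ are called
\emph{interior}. We write $D\le D'$ if each cell of $D$ is a union of
cells of $D'$. Any finite number of discretizations have a common
refinement that is a triangulation.

In \cite{Oe:gb} the holonomies sit on a dual complex. Like
\cite{Bahr}, we work directly with the complex that carries the
holonomies, since refining this complex makes $I_{\Delta,\Delta'}$ a
canonical inclusion. We omit this inclusion from the notation.

\subsection{The boundary -- state spaces}

Let $\cA_\Delta$ be the algebra of real gauge invariant polynomials in
the $SU(2)$ holonomies $g_e$ along the edges of $\Delta$, that is, the
real finite combinations of spin networks. Put
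$\cA=\bigcup_\Delta\cA_\Delta$. The state space is $\cH=\cA$ for the
gauge group $SU(2)$ and $\cH=\cA\tens\cA$ for
$Spin(4)=SU(2)\times SU(2)$, and likewise for $\cH_\Delta$. Elements
of $Spin(4)$ are written $g=(g^+,g^-)$. Amplitudes extend to complex
states by linearity.

The group $H^1(M;\Z_2)$ acts on $\cA$: represent a class by a cocycle
$z_e=\pm1$ and replace $g_e$ by $z_eg_e$. This multiplies the Wilson
loop $\tr u$ of a closed path $u$ by the value of the class on $u$. We
call invariant functions and functionals \emph{even}, and write
$\bar\psi$ for the average of $\psi$ over this finite group. The same
notions apply to any graph with a continuous map to $M$. If $M$ is a
ball, everything is even.

Let $\cS$ be the set of even linear functionals $\mu$ on $\cA$ with
$\mu(1)=1$ and $\mu(\psi)\ge0$ for $\psi\ge0$. These are the even,
gauge invariant probability measures on generalized connections on
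$\Sigma$. Since $|\mu(\psi)|\le\sup|\psi|$, the set $\cS$ is compact
under pointwise convergence.

\subsection{The interior -- two models}

All group integrals use normalized Haar measure. The heat kernels of
$SU(2)$ and $Spin(4)$ are
\[
 K_t=\sum_j(2j+1)e^{-tj(j+1)}\chi_j ,\qquad
 \bK_t(g)=K_t(g^+)K_t(g^-) .
\]
They are strictly positive, form convolution semigroups, and tend to
$1$ uniformly as $t\to\infty$.

\emph{Cellular gauge theory} has a coupling $t_f\in(0,\infty)$ for
each interior face. With $g_f$ the holonomy around $f$, its amplitude
is
\begin{equation}
 \rho_{D,t}(\psi)=\int\prod_e dg_e\;\psi(g)\prod_f K_{t_f}(g_f) .
\label{eq:gauge}
\end{equation}
Products over faces always run over interior faces.

We write the \emph{interpolating model} in the holonomy variables of
\cite{BDHK}. A boundary edge carries $g_e\in Spin(4)$. An interior
edge carries two elements $a_e,b_e\in Spin(4)$. Each incidence of an
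interior edge $e$ with a face $f$ carries an element $h_{ef}$ of the
diagonal $SU(2)\subset Spin(4)$ and a coupling
$\lambda_{ef}\in[0,\infty]$. In forming $g_f$, the transport along an
interior edge is $a_eh_{ef}b_e$. Put
\begin{equation}
 \rho^s_{D,\lambda}(\psi)=\int dg\,da\,db\,dh\;\psi(g)
 \prod_{(e,f)}K_{\lambda_{ef}}(h_{ef})\prod_f\bK_s(g_f) ,
 \qquad \rho_{D,\lambda}=\lim_{s\to0}\rho^s_{D,\lambda} ,
\label{eq:interp}
\end{equation}
where $K_0=\delta$ and $K_\infty=1$. The parameter $s$ regulates the
delta functions on the faces. We call $\lambda$ \emph{admissible} if
the limit exists for all $\psi\in\cH_\Delta$. At $\lambda\equiv0$ the
model is BF theory, and at $\lambda\equiv\infty$ it is the
Barrett-Crane model. One may let $\lambda_{ef}$ depend on the
incidence, on the edge only, or on the face only. Our results hold for
each of these three versions.

In statements about both models, $\lambda$ also stands for the
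couplings $t$, which are always admissible.

\subsection{Continuum limits}

A \emph{trajectory} is a net $(D_\alpha,\lambda_\alpha)$ with
admissible couplings, such that $D_\alpha$ increases with $\alpha$ and
eventually refines any given discretization. A functional $\rho$ on
$\cH$ is a \emph{continuum limit} if
$\rho_{D_\alpha,\lambda_\alpha}(\psi)\to\rho(\psi)$ for all $\psi$
along some trajectory. A trajectory has a limit precisely when the
error in (\ref{eq:renorm}) tends to zero along it for each state. The
limit is \emph{exact} if for each $\psi$ we eventually have
$\rho_{D_\alpha,\lambda_\alpha}(\psi)=\rho(\psi)$. Then
(\ref{eq:renorm}) holds for $\psi$ without error between all
sufficiently late stages.

For $\mu\in\cS$ put $\omega_\mu=\mu$ in the gauge theory and
$\omega_\mu=\mu\tens\mu$ in the interpolating model. Define
\begin{equation}
 \cC=\Big\{\int_\cS\omega_\mu\,dP(\mu)\;:\;
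 P\text{ a finite positive Radon measure on }\cS\Big\} .
\label{eq:cone}
\end{equation}
For the gauge theory this is the cone of all even positive
functionals. A \emph{truncation} is a finite-dimensional subspace
$V\subset\cH$ containing $1$, for instance the spin networks on a
graph up to some spin. Let $\cC_V\subset V^*$ consist of the
restrictions of elements of $\cC$. Let $\cC_V^\circ$ be the interior
of $\cC_V$ in its linear span. We call $\rho\in\cC$
\emph{non-degenerate} if $\rho|_V\in\cC_V^\circ$ for all $V$.

\begin{thm}
\label{thm:limits}
\begin{enumerate}
\item[(a)] In both models, the set of continuum limits is $\cC$.
\item[(b)] In both models, every non-degenerate $\rho\in\cC$ is an
exact continuum limit. There is $\rho_0\in\cC$ such that
$\rho+\delta\rho_0$ is non-degenerate for all $\rho\in\cC$ and
$\delta>0$.
\item[(c)] The exact continuum limits of the gauge theory are
precisely the even functionals with $\rho(\psi)>0$ for all non-zero
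$\psi\ge0$.
\end{enumerate}
\end{thm}

\begin{thm}
\label{thm:coarse}
The following holds in both models.
\begin{enumerate}
\item[(a)] Let $D_0$ be a discretization, $V\subset\cH_{\Delta_0}$ a
truncation and $Y\subset\cC_V^\circ$ a compact set. There is a single
$D\ge D_0$ such that every element of $Y$ equals
$\rho_{D,\lambda}|_V$ for some admissible $\lambda$.
\item[(b)] Let $D$ be any discretization whose boundary contains a
simple closed edge path that is contractible in $M$. There are
$D'\ge D$ and admissible $\lambda'$ such that no admissible $\lambda$
satisfies (\ref{eq:renorm}) on all of $\cH_\Delta$. This remains true
if $\rho_{D,\lambda}$ is replaced by any family of functionals on
$\cH_\Delta$ whose values depend smoothly on finitely many parameters.
\end{enumerate}
\end{thm}

All couplings that we construct are finite and strictly positive. No
rescaling of the amplitudes is needed.

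\section{Constraints from the path integral}
\label{sec:constraints}

We begin with two facts about the cone (\ref{eq:cone}).

\begin{lem}
\label{lem:cone}
(a) The space $\cS$ is separable. Every even, positive, normalized
functional on $\cA_\Delta$ extends to an element of $\cS$.

(b) The cone $\cC_V$ is closed and consists of the finite non-negative
combinations of the $\omega_\mu|_V$. A functional $\rho$ lies in $\cC$
if $\rho|_V\in\cC_V$ for all truncations $V$.
\end{lem}

\begin{proof}
(a) Embed $M$ piecewise linearly in a Euclidean space. Consider the
countably many $\mathfrak{su}(2)$-valued polynomial 1-forms $A$ with
rational coefficients. Their holonomies along the edges of $\Delta$
are dense among all assignments. Indeed, smooth forms supported near
one point of each edge realize any assignment, and holonomies are
continuous under uniform convergence of forms. Let $\cS_0\subset\cS$
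be the set of rational convex combinations of the functionals
$\psi\mapsto\bar\psi(A)$.

By the Riesz theorem, a functional as in the statement is integration
against a gauge invariant probability measure on the holonomies of
$\Delta$. Being even, it is therefore a pointwise limit of
restrictions of elements of $\cS_0$. So $\cS_0$ is dense in $\cS$, and
compactness of $\cS$ provides the extension.

(b) The $\omega_\mu|_V$ form a compact subset of the hyperplane
$\omega(1)=1$ in $V^*$. Its convex hull is compact and contains all
barycentres, which gives the first claim. For the second, represent
each $\rho|_V$ by a measure $P_V$ on $\cS$. These all have mass
$\rho(1)$, and a weak cluster point of the net $(P_V)$ represents
$\rho$.
\end{proof}

\begin{prop}
\label{prop:nec}
If $\lambda$ is admissible and $V\subset\cH_\Delta$ is a truncation,
then $\rho_{D,\lambda}|_V\in\cC_V$. Hence every continuum limit lies
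in $\cC$.
\end{prop}

\begin{proof}
The functional (\ref{eq:gauge}) is positive. It is even because
multiplying all edge variables by a cocycle leaves each $g_f$
unchanged.

In (\ref{eq:interp}) fix all $h_{ef}$. The integrals over the $+$ and
the $-$ components of $g,a,b$ then decouple and have the same form.
Thus
\[
 \rho^s_{D,\lambda}=\int dh\prod_{(e,f)}K_{\lambda_{ef}}(h_{ef})\;
 m_h\tens m_h ,
\]
where $m_h$ is a positive functional on $\cA_\Delta$. Multiplying the
$g_e$ and $a_e$ by a cocycle shows that $m_h$ is even. Now apply
Lemma~\ref{lem:cone}. As $\cC_V$ is closed, the conclusion survives
the limit $s\to0$ and the limit along a trajectory.
\end{proof}

The appearance of a square is the mechanism behind the positivity
theorem of Baez and Christensen \cite{BaCh}. The argument is unchanged
if divergent amplitudes are rescaled by positive constants before a
limit is taken. Such rescalings therefore give no further limits.

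\section{Construction of amplitudes}
\label{sec:construction}

We now prove an approximate converse to Proposition~\ref{prop:nec}.
Everything is done for continuous families, because this will allow us
to remove the error afterwards.

\begin{prop}
\label{prop:approx}
Let $D_0$ be a discretization and $V\subset\cH_{\Delta_0}$ a
truncation, and fix a norm on $V^*$. Let $\mu_1,\dots,\mu_m\in\cS$,
let $Q\subset(0,\infty)^m$ be compact, and let $\epsilon>0$. There are
$D\ge D_0$ and admissible couplings $\lambda(p)$, $p\in Q$, such that
$\rho_{D,\lambda(p)}|_V$ is continuous in $p$ and
\[
 \Big\|\rho_{D,\lambda(p)}|_V-\sum_i p_i\,\omega_{\mu_i}|_V\Big\|
 <\epsilon\qquad\text{for all }p\in Q .
\]
\end{prop}

\subsection{Crosscaps -- arbitrary weights}

A \emph{graph over $M$} is a finite connected graph with a base vertex
and a continuous map to $M$. We denote a path and its holonomy by the
same letter.

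\begin{lem}
\label{lem:crosscap}
Let $\Gamma$ be a graph over $M$. Let $F(p,g)>0$ be a continuous
function of $p\in Q$ and of the $SU(2)$ holonomies of $\Gamma$, gauge
invariant and even for each $p$. Then $F$ is a uniform limit of
functions
\begin{equation}
 \int dx\prod_{i=1}^l K_{\tau_i(p)}\big(r_i(g,x)\big) .
\label{eq:gadget}
\end{equation}
Here $x$ stands for finitely many new loops, attached at the base
vertex and mapped to $M$. The $r_i$ are non-empty closed edge paths in
the enlarged graph that are contractible in $M$. The functions
$\tau_i:Q\to(0,\infty)$ are continuous.
\end{lem}

\begin{proof}
The Wilson loops of based paths span an algebra, since
$\tr u\,\tr v=\tr uv+\tr uv^{-1}$. They separate gauge orbits, since a
unitary representation of $\pi_1(\Gamma)$ is determined by its
character, and conjugations by $U(2)$ and by $SU(2)$ agree. By the
Stone-Weierstrass theorem, $\log F$ is a uniform limit of finite sums
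$\sum_u\beta_u(p)\tr u$ with continuous $\beta_u$. Averaging over
$H^1(M;\Z_2)$, we may assume that each $u$ vanishes in $H_1(M;\Z_2)$.

Each $\beta_u$ is a difference of strictly positive continuous
functions. Moreover, the functions (\ref{eq:gadget}) are closed under
multiplication, using separate loops $x$ for each factor. So it
suffices to treat $F=\exp(\sigma\beta(p)\tr u)$ with $\beta>0$ and
$\sigma=\pm1$.

The kernel of $\pi_1(M)\to H_1(M;\Z_2)$ consists of products of
squares. We can therefore map new loops $x_1,\dots,x_k$ to $M$ so that
$r=ux_1^2\cdots x_k^2$ is contractible. By adding contractible loops
we arrange that $k\ge1$ and $(-1)^k=\sigma$. A disc attached along $r$
forms a surface with boundary $u$ and $k$ crosscaps.

By the Frobenius-Schur formula, the average of $x^2$ in the
representation of spin $j$ is the scalar $(-1)^{2j}/(2j+1)$. As in
two-dimensional Yang-Mills theory \cite{Wit}, this gives
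\begin{align*}
 \int dx\,K_\tau(r)
 &=\sum_j(-1)^{2jk}(2j+1)^{1-k}e^{-\tau j(j+1)}\chi_j(u)\\
 &=1+\sigma\,2^{1-k}e^{-3\tau/4}\tr u+O(e^{-2\tau})
\end{align*}
as $\tau\to\infty$, uniformly in the holonomy $u$. For a large integer
$L$ define $\tau(p)$ by $2^{1-k}e^{-3\tau(p)/4}=\beta(p)/L$. Taking
$L$ copies of the surface, each with its own loops, yields
\[
 \Big(1+\frac{\sigma\beta(p)\tr u}{L}+O(L^{-8/3})\Big)^L .
\]
This tends to $F$ uniformly as $L\to\infty$.
\end{proof}

The sign $(-1)^{2j}$ is essential. For the group $U(1)$ all terms of
the character expansion are non-negative, so that no Wilson loop can
have a negative amplitude.

\subsection{Fitting the surfaces into space-time}

Let $\Gamma_0$ be the 1-skeleton of $\Delta_0$. Consider a graph
$\Gamma\supset\Gamma_0$ over $M$ whose map restricts to the inclusion
of $\Gamma_0$. Let finitely many non-empty closed edge paths $r_i$ in
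$\Gamma$ be given, all contractible in $M$, together with continuous
functions $\tau_i:Q\to(0,\infty)$.

\begin{lem}
\label{lem:embed}
There is a triangulation $D\ge D_0$, in which every interior face has
an interior edge, with the following property. For each $T>0$ there
are continuous functions $\gamma_e:Q\to(0,\infty)$, one for each
interior edge, such that the couplings
$t_f=\sum_{e\subset f}\gamma_e$ satisfy
\begin{equation}
 \lim_{T\to\infty}\rho_{D,t(p)}(\psi)
 =\int\prod_{e\in\Gamma}dg_e\;\psi(g)\prod_iK_{\tau_i(p)}(r_i)
\label{eq:embed}
\end{equation}
for all $\psi\in\cH_{\Delta_0}$, uniformly in $p$. The same holds for
$Spin(4)$ gauge theory, with $\bK$ in place of $K$. In that case,
convolving the weight of a suitable face with a conjugation invariant
probability measure has the effect of convolving the weight of any one
prescribed $r_i$ with it.
\end{lem}

\begin{proof}
Attach a disc to $\Gamma$ along each $r_i$ to form a 2-dimensional
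polyhedron $X$. The map to $M$ extends over $X$. Using a collar, push
$X\setminus\Gamma_0$ into the interior of $M$. By general position
\cite[Chapter~5]{RS}, the map can be deformed, keeping $\Gamma_0$
fixed and the rest in the interior, to a non-degenerate PL map whose
singular set has dimension at most $2\cdot2-4=0$. It is then injective
outside a finite set.

Triangulate $X$ and $M$ so that the map is simplicial and the given
cell structures are refined, and pass to barycentric subdivisions. Let
$D$ be the resulting triangulation of $M$. Distinct edges and
triangles of $X$ have distinct images. Only vertices can be
identified, and this has no effect on the integrals, as the variables
live on edges. Because of the barycentric subdivision, $\Sigma$ and
$\Sigma\cup X$ are full subcomplexes. Hence every interior face has an
interior edge, and every interior face outside $X$ has an edge outside
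$\Sigma\cup X$.

Put $\gamma_e=T$ on the edges outside $\Sigma\cup X$ and
$\gamma_e=\eta$ on the interior edges lying in $\Gamma$. Give the
edges inside the $i$-th disc a common value, fixed by requiring that
the $t_f$ of this disc add up to $\tau_i(p)$. This value is continuous
in $p$, and positive if the constant $\eta>0$ is small.

The weights of the faces outside $X$ tend uniformly to $1$ as
$T\to\infty$, and the other weights do not depend on $T$. In the limit
the edges outside $X$ integrate to $1$. Finally, integrating over the
edges inside a disc convolves the class functions on its faces and
evaluates the result on its boundary holonomy. This is Migdal's
subdivision identity \cite{Mig,Wit}. Orientations play no role, since
in both groups every element is conjugate to its inverse. This proves
(\ref{eq:embed}) and the last claim.
\end{proof}

\subsection{Subdividing edges -- the interpolating model}

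Let $\kappa$ be the distribution of $aha^{-1}\in Spin(4)$, where $a$
is Haar distributed and $h$ has density $K_1$ in the diagonal $SU(2)$.
Under $\kappa$ the two chiral components are conjugate to each other.

Let $D$ be a triangulation in which every interior face has an
interior edge, and mark an interior face $f_*$. Form $D_N\ge D$ by
cutting each interior edge into $N$ segments and by drawing a small
loop $e_*$ inside $f_*$, starting at one of its corners. Let
$\gamma_{ef}:Q\to(0,\infty)$ be continuous functions, and put
$t_f=\sum_e\gamma_{ef}$. In the face $f$, give each segment of $e$ the
coupling $\gamma_{ef}/N$. Give the two incidences of $e_*$ any
positive couplings with sum $1$.

\begin{lem}
\label{lem:zeno}
For large $N$ these couplings on $D_N$ are admissible, and the
amplitude of each state is continuous in $p$. As $N\to\infty$ it
converges, uniformly in $p$, to the amplitude of $Spin(4)$ gauge
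theory on $D$ with weight $\bK_{t_{f_*}}*\kappa$ on $f_*$ and weights
$\bK_{t_f}$ on the other faces.
\end{lem}

\begin{proof}
We first integrate out $e_*$. It lies in two faces. If $g$ is the
holonomy around the original triangle, they contribute
\[
 \int db\;\bK_s(ahb)\,\bK_s\big(g(ah'b)^{-1}\big)
 =\bK_{2s}(ahh'^{-1}a^{-1}g) .
\]
As $hh'^{-1}$ has density $K_1$, the triangle $f_*$ acquires the
weight $\bK_{2s}*\kappa$.

An irreducible representation $\pi=(j^+,j^-)$ has dimension
$d_\pi=(2j^++1)(2j^-+1)$ and Casimir value
$C_\pi=j^+(j^++1)+j^-(j^-+1)$. Let $J^2=(J^++J^-)^2$ be the Casimir
operator of the diagonal subgroup. Its cross term is traceless, and
each diagonal spin occurs at most once in $\pi$. Therefore
\begin{equation}
 \frac{\tr_\pi J^2}{d_\pi}=C_\pi ,\qquad
 c_\lambda(\pi):=\frac{\tr_\pi e^{-\lambda J^2}}{d_\pi}
 \le\frac{B_\lambda}{d_\pi} ,\qquad
 B_\lambda:=\sum_k(2k+1)e^{-\lambda k(k+1)} .
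\label{eq:traces}
\end{equation}
Convolution with $\kappa$ multiplies $\chi_\pi$ by
$c_1(\pi)\in(0,1]$.

Expand all face weights in characters and fix the labels $\pi_f$. The
integrals along an interior edge $e$ of $D$ produce the operator
\[
 T_e=(\Pi E\Pi)^N ,\qquad
 E=\bigotimes_{f\supset e}e^{-\gamma_{ef}J_f^2/N} ,
\]
on the tensor product of the adjacent $\pi_f$, dualized according to
orientation. Here $\Pi$ is the orthogonal projector onto
$Spin(4)$-invariants. In gauge theory, $\Pi$ stands in place of $T_e$.

Let $O$ be an operator acting on the factor $f$ alone. Inside
$\Pi O\Pi$ we may average $O$ over conjugation by $Spin(4)$. Schur's
lemma then gives
\begin{equation}
 \Pi O\Pi=\frac{\tr_{\pi_f}O}{d_{\pi_f}}\,\Pi .
\label{eq:schur}
\end{equation}
For fixed labels it follows that
$\Pi E\Pi=(1-N^{-1}\sum_f\gamma_{ef}C_{\pi_f})\Pi+O(N^{-2})$. Hence,
as in the quantum Zeno effect \cite{MiSu},
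\[
 T_e\longrightarrow\exp\Big(-\sum_f\gamma_{ef}C_{\pi_f}\Big)\,\Pi ,
\]
uniformly in $p$. The scalar factors multiply to
$\prod_fe^{-t_fC_{\pi_f}}$. Thus at $s=0$ each term converges to the
corresponding term of the claimed limit.

It remains to dominate the series. Write each character as a sum over
one index at each corner of its triangle. Including the factors
$d_{\pi_f}$ of the expansion, a term is then bounded by
\begin{equation}
 \sup|\psi|\;\prod_fd_{\pi_f}^4\prod_e\|T_e\| ,
\label{eq:term}
\end{equation}
for all $s\ge0$. Let $n$ be the number of interior faces of $D$, put
$N_0=6n$, and let $\gamma>0$ be a lower bound for all $\gamma_{ef}$.
For each $f\supset e$ we have $0\le E\le e^{-\gamma J_f^2/N}$. By
(\ref{eq:schur}), Jensen's inequality and (\ref{eq:traces}), we obtain
for $N\ge N_0$
\[
 \|T_e\|\le c_{\gamma/N}(\pi_f)^N\le c_{\gamma/N_0}(\pi_f)^{N_0}
 \le\big(B_{\gamma/N_0}/d_{\pi_f}\big)^{N_0} .
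\]
Apply this to one interior edge of a face with the largest
$d_{\pi_f}$, and use $\|T_e\|\le1$ for the other edges. Then
$\prod_e\|T_e\|$ is at most a constant times $\prod_fd_{\pi_f}^{-6}$.
So (\ref{eq:term}) is at most a constant times
$\prod_fd_{\pi_f}^{-2}$. This is summable, because
$\sum_\pi d_\pi^{-2}=\zeta(2)^2$. The bound is independent of $s$, $p$
and $N\ge N_0$, and dominated convergence gives all claims.
\end{proof}

\subsection{Correlating the chiral halves}

With the weights $\bK_t$ alone, the two chiral halves would be
independent. The single insertion of $\kappa$ lets them share one
random number, and this is enough to produce any mixture.

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
On $\cA_{\Delta_0}$ each $\mu_i$ is given by a gauge invariant
probability measure. Convolve it on every edge with a heat kernel of
small time. This changes $\omega_{\mu_i}|_V$ arbitrarily little. So we
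may assume that $\mu_i$ has a continuous, strictly positive, gauge
invariant and even density $F_i$ on the holonomies of $\Gamma_0$. Add
edges to $\Gamma_0$, mapped to paths in $M$, to make it connected.

For the gauge theory, apply Lemma~\ref{lem:crosscap} to
$F=\sum_ip_iF_i$. Then apply Lemma~\ref{lem:embed} to the enlarged
graph, with $T$ large. This proves the claim.

For the interpolating model, attach one more loop $y$, contractible in
$M$. For $y\in SU(2)$ let $\theta(y)$ be the probability that
$\tr h\le\tr y$ when $h$ has density $K_1$. This is a continuous class
function. If $(y^+,y^-)$ has distribution $\kappa$, then
$\theta(y^+)=\theta(y^-)$, and this number is uniformly distributed in
$[0,1]$.

Divide $[0,1]$ into $m$ equal intervals. Choose a continuous partition
of unity $\phi_1,\dots,\phi_m$ such that $\phi_i=1$ on the $i$-th
interval, except in small neighbourhoods of its ends. The function
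\[
 F(p,g,y)=\sum_i\phi_i(\theta(y))\sqrt{mp_i}\,F_i(g)
\]
satisfies the hypotheses of Lemma~\ref{lem:crosscap}. Consider
\begin{equation}
 \int_{Spin(4)}dy\;(\bK_{\tau_0}*\kappa)(y)\,
 F(p,g^+,y^+)\,F(p,g^-,y^-) .
\label{eq:mix}
\end{equation}
As $\tau_0\to0$ this converges, uniformly in $p$ and $g$, to the same
integral against $\kappa$. The latter differs from
$\sum_ip_iF_i(g^+)F_i(g^-)$ by at most a constant times the total
length of the exceptional neighbourhoods. Choosing first the $\phi_i$
and then $\tau_0$, we make (\ref{eq:mix}) uniformly as close as we
wish to the density of $\sum_ip_i\,\mu_i\tens\mu_i$.

Now replace $F$ in (\ref{eq:mix}) by an approximation
(\ref{eq:gadget}). The error stays uniformly small, because
$\bK_{\tau_0}*\kappa$ is a probability density. The two copies of
(\ref{eq:gadget}) combine into one $Spin(4)$ integral with weights
$\bK_{\tau_i}(r_i)$. Apply Lemma~\ref{lem:embed} to these paths
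together with $r_0=y$, whose weight is $\bK_{\tau_0}*\kappa$, and fix
a large $T$. We obtain a $Spin(4)$ gauge theory of the form appearing
in Lemma~\ref{lem:zeno}. That lemma, with $N$ large, gives the
required discretization and couplings.

If the couplings are to depend on edges only, take
$\gamma_{ef}=\gamma_e$ and give both incidences of $e_*$ the value
$1/2$. If they are to depend on faces only, let $\gamma_{ef}$ be $t_f$
divided by the number of interior edges of $f$. The small face bounded
by $e_*$ then gets the coupling $1-\gamma_{ef_*}/N$.
\end{proof}

\section{Renormalization}
\label{sec:renorm}

We first turn the approximation into an equality.

\begin{proof}[Proof of Theorem~\ref{thm:coarse}(a)]
Let $W$ be the linear span of $\cC_V$. Consider finite lists
$\mu_1,\dots,\mu_m$ for which the map
$\ell(p)=\sum_ip_i\,\omega_{\mu_i}|_V$ from $\R^m$ to $W$ is onto. The
sets $\ell((0,\infty)^m)$ are open in $W$ and grow when the list is
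extended. They cover $\cC_V^\circ$. Indeed, for $v\in\cC_V^\circ$ and
small $\delta>0$, the point $v-\delta\,\ell(1,\dots,1)$ lies in
$\cC_V$, and Lemma~\ref{lem:cone}(b) applies to it. By compactness,
one list satisfies $Y\subset\ell((0,\infty)^m)$.

Each $v\in Y$ is the centre of a closed ball $B\subset W$, of radius
$2r>0$ say, on which $\ell$ has an affine right inverse $p_B$ with
values in $(0,\infty)^m$. Finitely many of the concentric balls of
half the radius cover $Y$. Let $Q$ be the union of the corresponding
sets $p_B(B)$, and apply Proposition~\ref{prop:approx} with $\epsilon$
the smallest of the $r$. For each of these balls, the map
\[
 G(w)=\rho_{D,\lambda(p_B(w))}|_V ,\qquad w\in B ,
\]
is continuous and satisfies $\|G(w)-w\|<r$. It takes values in $W$ by
Proposition~\ref{prop:nec}. If $v'\in W$ and $\|v'-v\|\le r$, then
$w\mapsto v'+w-G(w)$ maps $B$ to itself. By Brouwer's theorem it has a
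fixed point, and there $G(w)=v'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
Proposition~\ref{prop:nec} is one half of (a). Conversely, let
$\rho\in\cC$. As indices $\alpha$ take the finite sets of
discretizations and states, ordered by inclusion. Let $V_\alpha$ be
spanned by $1$ and the states in $\alpha$.

We proceed by recursion on the size $|\alpha|$. Choose $D_0$ that
carries $V_\alpha$ and refines both the discretizations in $\alpha$
and the finitely many $D_\beta$ with $\beta\subsetneq\alpha$. By
Lemma~\ref{lem:cone}(b) and Proposition~\ref{prop:approx}, with $Q$ a
point, there are $D_\alpha\ge D_0$ and $\lambda_\alpha$ with
\[
 |\rho_{D_\alpha,\lambda_\alpha}(\psi)-\rho(\psi)|
 \le\frac{1}{1+|\alpha|}\qquad\text{for all states }\psi\in\alpha .
\]
This is a trajectory with limit $\rho$, which proves (a). If $\rho$ is
non-degenerate, Theorem~\ref{thm:coarse}(a) lets us make the left hand
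side zero. The limit is then exact.

By the supporting hyperplane theorem, $\rho\in\cC$ is non-degenerate
if it has the following property: whenever $\omega_\mu(\psi)\ge0$ for
all $\mu$ and $\rho(\psi)=0$, then $\omega_\mu(\psi)=0$ for all $\mu$.
Let $(\mu_n)$ be a dense sequence in $\cS$ and put
$\rho_0=\sum_n2^{-n}\omega_{\mu_n}$. Since $\omega_\mu(\psi)$ is
continuous in $\mu$, each $\rho+\delta\rho_0$ has this property. This
completes (b).

In the gauge theory the weights are strictly positive, so every exact
limit satisfies the condition in (c). Conversely, let $\rho$ satisfy
it. If $\mu(\psi)\ge0$ for all $\mu\in\cS$, then $\bar\psi\ge0$ by
Lemma~\ref{lem:cone}(a). If also $\rho(\bar\psi)=\rho(\psi)=0$, then
$\bar\psi=0$, and all $\mu$ vanish on $\psi$. So $\rho$ is
non-degenerate, and (b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}(b)]
We claim that the amplitudes on $D$ lie in finitely many smooth
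families, each with at most $n$ parameters, where $n$ is the number of
couplings. For the gauge theory this is clear.

For the interpolating model, fix which couplings are $0$ and which are
$\infty$. Then $\rho^s_{D,\lambda}(\psi)$ is the integral of
$\psi\prod K_{\lambda_{ef}}(h_{ef})$, with the product taken over the
remaining couplings, against a positive measure $\nu_s$ that does not
depend on them. Suppose that one such $\lambda$ is admissible. As heat
kernels have a positive minimum, the masses of the $\nu_s$ stay
bounded for $s\to0$. Let $\nu$ be a weak limit along a sequence
$s\to0$. For every admissible $\lambda$ of the given type we then have
\[
 \rho_{D,\lambda}(\psi)
 =\int\psi\prod K_{\lambda_{ef}}(h_{ef})\,d\nu .
\]
The right hand side is smooth for all finite positive couplings, which
proves the claim.

Let $u$ be the path in the statement. Let $V$ be spanned by the $n+1$
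states $\chi_j(u)$, respectively $\chi_j(u)\tens1$, with $2j\le n$.
They are even and linearly independent, since the holonomy around $u$
is arbitrary. By Lemma~\ref{lem:cone}(a), $\cC_V$ spans $V^*$. Hence
$\cC_V^\circ$ contains a closed ball $Y$ of dimension $n+1$. By part
(a), all of $Y$ is attained on one refinement $D'$. But the smooth
families with at most $n$ parameters cover only a set of measure zero
in $V^*$. Any point of $Y$ outside this set gives the required
$\lambda'$. The same argument applies to any other smooth family with
$n$ parameters.
\end{proof}

Part (b) concerns the direction of coarsening. In the direction of
refinement, start from any admissible $(D,\lambda)$ and any truncation
$V\subset\cH_\Delta$. By Propositions~\ref{prop:nec} and
\ref{prop:approx}, equation (\ref{eq:renorm}) can be solved on $V$ to
any accuracy, with arbitrarily fine $D'$. It can be solved exactly
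whenever $\rho_{D,\lambda}|_V\in\cC_V^\circ$. The argument for
Theorem~\ref{thm:limits}(c) shows that this is always the case in the
gauge theory.

The abundance of limits is not due to the locality of the couplings
alone. In the gauge theory, cutting a face into $k$ faces of coupling
$t$ produces the coupling $kt$. So Theorem~\ref{thm:limits}(a) remains
true for this model with a single running coupling shared by all
faces.

\section{Conclusions}

We have solved the renormalization problem of \cite{Oe:gb}, in its
asymptotic form, for the model singled out there and for cellular
gauge theory. Continuum limits exist, they form the cone
(\ref{eq:cone}), and a dense set of them is exact state by state. The
strongest form of the problem, an exact action of the renormalization
groupoid, has no solution.

The classification shows how little the existence of a limit implies.
On the 4-ball, evaluation on any $SU(2)$ boundary connection is a
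limit of the gauge theory, whatever its curvature. In the
interpolating model, all that remains of the simplicity constraints is
that the chiral halves are independent and identically distributed
given a common random parameter.

This last condition is a real restriction. Let $U$ and $U'$ be
disjoint, measurable, gauge invariant sets of $SU(2)$ holonomies on a
boundary graph. A normalized limit gives the set
$\{g^+\in U,\ g^-\in U'\}$ the weight
\[
 \int\mu(U)\mu(U')\,dP(\mu)\le\frac14 .
\]
So no limit is concentrated on a connection with inequivalent
self-dual and anti-self-dual parts, even together with its mirror
image. This includes any limit of the Barrett-Crane model in the form
(\ref{eq:interp}).

Our results concern one region at a time, Riemannian signature and
real couplings. The trajectories eventually refine every
discretization, but they are built to suit the desired limit. We have
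imposed neither diffeomorphism invariance nor a gluing rule between
the limits of different regions. Any selection of a physical dynamics
within the cone (\ref{eq:cone}) has to come from further conditions of
this kind, or from a restriction on the allowed trajectories.

\end{document}
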